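\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={(\alph{enumi})}}

\newcommand{\ALG}{\textit{ALG}}
\newcommand{\OPT}{\textit{OPT}}
\newcommand{\BAL}{\textit{BAL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Balancing Algorithms for More Than Two Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study balancing algorithms for the $k$-server problem. Such an algorithm answers a request with a server that minimizes the distance it has traveled so far plus a function $f$ of its distance to the request. In 1991, Irani and Rubinfeld proved that the choice $f(d)=2d$, known as Balance2, is competitive for two servers, and they conjectured the same for any number of servers. We settle this conjecture for every $k$: it is true for $k=3$ and false for all $k\ge4$, even on the line. For $k\ge 4$, no other choice of $f$ gives a competitive algorithm either. The threshold is determined by the adversary: with any number $k\ge3$ of online servers, Balance2 is competitive against $h\le k$ offline servers on all metric spaces if and only if $h\le3$. Finally, for $k\ge4$ we show that its worst competitive ratio on spaces of aspect ratio at most $\Delta$ is $\Theta(k\Delta)$.
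\end{abstract}

\section{Introduction}

In the $k$-server problem \cite{MMS90}, an online algorithm controls $k$ servers in a metric space. Points of the space are requested one at a time, and a server has to reach each of them before the next one is revealed. The algorithm pays for the distance covered by its servers. The best deterministic competitive ratio is now known to be $k$, and it is attained by the work function algorithm \cite{CKZ26}. That algorithm bases its decisions on optimal solutions for the entire past. Since the early days of the problem, it has been asked whether far simpler rules are competitive as well.

This paper is about one of the oldest such rules, which is to spread the work evenly among the servers. A \emph{balancing algorithm} keeps for each server $x$ a \emph{counter} $D_x$, the distance that $x$ has traveled so far. It serves a request $r$ with a server minimizing
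\[
D_x+f\bigl(d(x,r)\bigr),
\]
where $f$ is a fixed function. It stores one number per server and looks at $k$ distances per request. The choice $f(d)=d$ is called Balance, and the choice $f(d)=2d$ is called Balance2.

Balance fails already for two servers \cite{MMS90}. Irani and Rubinfeld \cite{IR91} discovered that the factor $2$ repairs it in this case, and conjectured that Balance2 is competitive for every finite number of servers (see also \cite[Section~4.2]{CKL17}). To our knowledge, the conjecture has not been decided for any $k\ge3$. We show that it holds for three servers, and that from four servers onwards no balancing algorithm is competitive.

\subsection{Previous Work}

Manasse et al.~\cite{MMS90} proved that Balance is $k$-competitive on spaces with $k+1$ points. Chrobak et al.~\cite{CKPV91} obtained the same ratio for weighted paging, and Young \cite{Young94} refined this to $k/(k-h+1)$ against an adversary with $h\le k$ servers.

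On general metric spaces, the known results for finitely many servers concern $k=2$. Balance2 is $10$-competitive \cite{IR91}, and Kleinberg \cite{Kleinberg94} showed that no balancing algorithm has a ratio below $(5+\sqrt7)/2\approx3.82$. Related rules also take the distances between servers into account, and so fall outside this class. Among them are a $4$-competitive algorithm of Chrobak and Larmore for two servers \cite{CL91} and Teia's generalization Handicap, which is $157$-competitive for three servers (see \cite{LO06}).

The closest result to ours is due to Coester, Koutsoupias and Lazos \cite{CKL17}. They proved that Balance2 is not competitive when infinitely many servers wait at a common source. Their adversary alternates between two nearby points, which drives up the counter of one online server while the offline servers stand still. Our lower bounds use this device. Their sequence keeps drawing on servers that have never moved, so with $k$ servers it only gives a ratio of order $k$.

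A randomized rule of similar simplicity is the Harmonic algorithm \cite{RS94}, which picks a server with probability inversely proportional to its distance from the request. It is competitive for every $k$ \cite{BG00}, and Huang \cite{Huang26} recently bounded its ratio by $2k^4$.

\subsection{Our Results}

In Section~\ref{sec:lower} we show that for $k\ge4$ no balancing algorithm is competitive. A single ultrametric space defeats every function $f$, and the line defeats every nondecreasing $f$. The adversary needs only four servers, however many the algorithm has.

In Section~\ref{sec:upper} we prove that four offline servers are necessary for this. On every metric space, Balance2 with $k\ge3$ servers is $O(k^3)$-competitive against three offline servers. In particular, it is competitive for the $3$-server problem. Together with the result of \cite{IR91} for $k=2$, this decides all cases of the conjecture.

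Section~\ref{sec:aspect} quantifies the failure. For $k\ge4$, the worst competitive ratio of Balance2 on spaces of aspect ratio at most $\Delta$ is $\Theta(k\Delta)$. A paging algorithm that ignores all distances has the same guarantee.

\subsection{Preliminaries}

Let $(M,d)$ be a metric space. We write $\ALG(\sigma)$ for the cost of an online algorithm with $k$ servers on the request sequence $\sigma$, and $\OPT_h(\sigma)$ for the least cost of serving $\sigma$ with $h\le k$ servers. The algorithm is \emph{$\rho$-competitive against $h$ offline servers} if $\ALG(\sigma)\le\rho\,\OPT_h(\sigma)+C$ for all $\sigma$, where $C$ may depend on the space and the initial configurations. It is \emph{competitive} if this holds for some $\rho$. When $h$ is not mentioned, $h=k$.

We use the same letter for a server and its position. For a function $f\colon(0,\infty)\to[0,\infty)$, the algorithm $\BAL_f$ starts with all counters equal to $0$ and does nothing if the requested point is occupied by one of its servers. Otherwise it moves a server $x$ of least \emph{priority} $D_x+f(d(x,r))$ to the request $r$ and adds the length of this move to $D_x$. Our results hold for every deterministic way of breaking ties.

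One could also apply the rule to requests at occupied points. This would not affect Theorems~\ref{thm:lower} and~\ref{thm:upper}: our lower bounds request only unoccupied points, and Section~\ref{sec:upper} uses only that the moving server has least priority.

\section{Lower Bounds for Four or More Servers}\label{sec:lower}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:lower}
Let $4\le h\le k$.
\begin{enumerate}
\item There is a countable ultrametric space of diameter $1$ on which no balancing algorithm with $k$ servers is competitive against $h$ offline servers.
\item If $f$ has finite right limits at $0$ and at $1$, then $\BAL_f$ with $k$ servers is not competitive against $h$ offline servers on the line. This applies to every nondecreasing $f$, and in particular to Balance2.
\end{enumerate}
\end{theorem}

The adversary uses two small clusters that are far apart, and keeps two servers in each of them forever. Suppose that all online servers are in one cluster and have nearly equal counters. Once requests in the other cluster have made one of them worth fetching, a tiny additional effort makes all of them worth fetching. A newcomer may arrive with a low counter, but alternating requests raise it to the level of the others at no offline cost. In the end all online servers have changed sides and their counters are nearly equal again, so the process can be repeated.

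\begin{definition}
Let $0<\gamma\le\delta$, $L>0$ and $\varphi\ge0$. Two disjoint sets $P,Q\subseteq M$ of $k+2$ points each form a \emph{cluster pair} for $f$ with these parameters if there are numbers $\alpha,\beta$ such that
\begin{itemize}
\item distances between distinct points of the same set lie in $[\gamma,\delta]$, and $f$ maps them into $[\alpha,\alpha+\varphi]$;
\item distances between $P$ and $Q$ lie in $[L,L+\delta]$, and $f$ maps them into $[\beta,\beta+\varphi]$.
\end{itemize}
Put $w=\delta+\varphi$. We say that $\BAL_f$ is \emph{level at $P$} if all its servers are in $P$ and any two counters differ by at most $w$. Being level at $Q$ is defined in the same way.
\end{definition}

\begin{lemma}\label{lem:start}
From any initial configuration, some finite request sequence makes $\BAL_f$ level at $P$.
\end{lemma}
\begin{proof}
Keep requesting unoccupied points of $P$. We claim that every server moves infinitely often. A server that stops moving has bounded priority from then on, because $P$ is finite. The counters of the servers that do move would then be bounded too. This is impossible, since every move of a server except its first has length at least $\gamma$.

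So at some time all servers are in $P$. After that time, a server that is about to move has a counter at most $\varphi$ above the smallest counter, and after the move it is at most $w$ above. The smallest counter never decreases. Hence the algorithm is level as soon as every server has moved once more.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that $\BAL_f$ is level at $P$. There is a sequence of requests in $Q$ that makes it level at $Q$, and that two offline servers starting in $Q$ can serve at cost at most $10kw\delta/\gamma$.
\end{lemma}
\begin{proof}
Let the counters initially lie in $[\ell,\ell+w]$, and define
\[
\theta=\ell+\beta-\alpha,\qquad H=\max\{\theta,\ \ell+L\}.
\]
The sequence consists of \emph{steps}. In a step, the adversary chooses two points of $Q$ without an online server and moves its two servers there, at cost at most $2\delta$. It then keeps requesting one of these two points that has no online server, until both have one. The sequence stops, possibly in the middle of a step, as soon as all online servers are in $Q$ and all counters are at least $H+w$. We call a move from $P$ to $Q$ a \emph{pull}.

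We first show that no counter exceeds $H+2w$. There are three kinds of moves.
\begin{itemize}
\item A pull ends with a counter of at most $\ell+w+L+\delta\le H+2w$.
\item Suppose that $x$ moves within $Q$ while some server is still in $P$. Comparing priorities gives $D_x+\alpha\le\ell+w+\beta+\varphi$. So $x$ ends with a counter of at most $\theta+w+\varphi+\delta\le H+2w$.
\item Suppose that $x$ moves when all servers are in $Q$. Since the sequence has not stopped, some server $y$ has $D_y<H+w$. Comparing priorities gives $D_x\le D_y+\varphi$, so $x$ ends with a counter below $H+2w$.
\end{itemize}
Every move within $Q$ has length at least $\gamma$, so the sequence stops after finitely many requests. All counters then lie in $[H+w,H+2w]$, and the algorithm is level at $Q$.

It remains to count the steps. Call a server in $Q$ \emph{low} if its counter is below $H-w$. There is never more than one low server. Indeed, if $H=\ell+L$, then no server is low. If $H=\theta$, then just before a pull every server $y$ in $Q$ satisfies $D_y+\alpha+\varphi\ge\ell+\beta$, and hence $D_y\ge H-w$. So only the server that was pulled last can be low.

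Two different servers move in every completed step. At most $k$ steps contain a pull. In each other completed step, a server that is not low increases its counter by at least $\gamma$. This increase takes place within $[H-w,H+2w]$, so it happens at most $3w/\gamma$ times per server. As $w\ge\gamma$, the number of steps is at most
\[
k+\frac{3kw}{\gamma}+1\le\frac{5kw}{\gamma}.
\]
Each step costs the adversary at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given a cluster pair, the adversary applies Lemma~\ref{lem:start} and places two of its servers in each cluster. This has a fixed cost. It then applies Lemma~\ref{lem:round} arbitrarily often, exchanging the roles of $P$ and $Q$ each time. In every application all $k$ online servers change clusters, which costs at least $kL$. The competitive ratio is therefore at least
\begin{equation}\label{eq:ratio}
\frac{L\gamma}{10\,\delta\,(\delta+\varphi)}.
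\end{equation}

For (a), take disjoint sets $P_n,Q_n$ of $k+2$ points for every $n\ge1$. Distinct points within $P_n$, or within $Q_n$, are at distance $1/n$, and points of different sets are at distance $1$. This is an ultrametric. For every $f$, the sets $P_n,Q_n$ form a cluster pair with $\gamma=\delta=1/n$, $L=1$ and $\varphi=0$. The bound \eqref{eq:ratio} equals $n/10$, and $n$ is arbitrary.

For (b), let $P=\{0,\gamma,\dots,(k+1)\gamma\}$, and let $Q$ be $P$ shifted by $1+(k+2)\gamma$. This is a cluster pair with $L=1+\gamma$ and $\delta=2(k+1)\gamma$. By the assumption on $f$, we can take $\varphi\to0$ as $\gamma\to0$. The bound \eqref{eq:ratio} is at least $1/(20(k+1)(\delta+\varphi))$, which tends to infinity.
\end{proof}

\section{An Upper Bound against Three Offline Servers}\label{sec:upper}

The construction above needs two offline servers on each side. We now show that no construction with three offline servers can succeed. We have not tried to optimize the constants.

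\begin{theorem}\label{thm:upper}
For every $k\ge3$ and on every metric space, Balance2 with $k$ servers is $1500k^3$-competitive against three offline servers.
\end{theorem}

The idea is to look at a period in which the offline servers hardly move, relative to the size of the triangle that they form. We show that the vertex opposite to the shortest side soon stops attracting a second online server. From then on, at least two online servers are left for the other two vertices, and this keeps the counters from growing much further. The shortest side may be arbitrarily short and may keep changing, so the second part of the argument is carried out on its own scale.

Fix a request sequence. We delete the requests on which Balance2 does not move, which does not increase the offline cost. By adding points to the space and changing the additive constant, we may assume that the offline servers start at three distinct points. We may also assume that the optimal offline algorithm is lazy, that is, it moves a server only to serve a request that it does not cover \cite{MMS90}. Its servers then stay at distinct points. We let it serve each request before Balance2 does, and we say that the request \emph{belongs} to the offline server standing on it.

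For any point $p$, let $v_x(p)=D_x+2d(x,p)$. The \emph{height} of a request is the counter of the online server that serves it, taken just after the move. If a request $r$ has height $H$ and is served by a move of length $\ell$, then $H+\ell$ was the priority of the moving server. Thus, just before the move,
\begin{equation}\label{eq:rule}
H+\ell\le v_y(r)\qquad\text{for every online server }y.
\end{equation}
The online cost is at most $k$ times the largest height, so our task is to bound heights.

\subsection{Phases}

Let $\epsilon=1/(40k)$. We will twice use the following way of cutting a run of consecutive requests into pieces. Suppose that every offline configuration is given a positive \emph{scale}. A piece begins with the first request that is not yet in a piece, and its scale is that of the offline configuration serving this request. The piece continues for as long as the total offline movement after its first request is at most $\epsilon$ times its scale. Between the first requests of two consecutive pieces, the offline servers move more than $\epsilon$ times the scale of the earlier one. Hence
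\begin{equation}\label{eq:cut}
\text{sum of the scales of all pieces but the last}\ \le\ \frac{\text{offline movement}}{\epsilon},
\end{equation}
where the movement is measured from the first to the last request of the run.

We cut the whole request sequence in this way, using the diameter of the offline configuration as the scale. The pieces are called \emph{phases}.

\begin{proposition}\label{prop:phase}
Consider a phase of scale $S$, and let $p$ be the position of one of the offline servers at its first request. Suppose that before the phase, three online servers $x$ satisfy $v_x(p)\le\Lambda$. Then all requests of the phase have height at most $\Lambda+35kS$.
\end{proposition}

The proof takes three lemmas, for which we fix the phase and let $\eta=\epsilon S\le S/120$. Let $d_{ij}$ be the distance between the offline servers $a_i$ and $a_j$ at the first request of the phase. We number these servers so that $d_{12}$ is the shortest side of their triangle. By the triangle inequality,
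\begin{equation}\label{eq:remote}
d_{13},\,d_{23}\ \ge\ \max\{d_{12},\,S/2\}.
\end{equation}

An online server is \emph{active} once it has served a request of the phase. An active server is \emph{at site $i$} if the last request it served belongs to $a_i$. A \emph{transfer} is a move of an active server that changes its site. We will often use two consequences of the fact that the offline servers move at most $\eta$ in total.
\begin{itemize}
\item The distance between any position of $a_i$ and any position of $a_j$ in the phase differs from $d_{ij}$ by at most $\eta$. This includes the case $i=j$, where $d_{ii}=0$.
\item While a server stays at site $i$, it visits successive positions of $a_i$. Its counter therefore grows by at most $\eta$ during the stay.
\end{itemize}
By the first of these and \eqref{eq:rule}, just before a request of height $H$ we have
\begin{equation}\label{eq:close}
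D_y\ge H-3S\qquad\text{for every active server }y.
\end{equation}

At most $k$ requests of the phase make a new server active, and the first request is one of them. The other requests form at most $k$ maximal runs, which we call \emph{epochs}. The set of active servers does not change during an epoch.

\subsection{The Remote Site}

\begin{lemma}\label{lem:remote}
Suppose that a server $x$ is at site $3$ and has made at least two transfers in the current epoch. Then no other server transfers to site $3$ in this epoch while $x$ is there.
\end{lemma}
\begin{proof}
Assume that a server $y$ does so, coming from site $j\in\{1,2\}$. The last transfer of $x$ led from a site $i\in\{1,2\}$ to site $3$. Let $j'$ be the site of $y$ at that time, and let $g$ be the value of $D_x-D_y$ just before that transfer. Since $x$ was chosen then,
\begin{equation}\label{eq:gup}
g\le 2d_{j'3}-2d_{i3}+4\eta.
\end{equation}
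From then until just before the transfer of $y$, the counter of $x$ grows by at most $d_{i3}+2\eta$, and the counter of $y$ grows by at least $d_{j'j}-\eta$. The request that $y$ now serves is at distance at most $\eta$ from $x$ and at least $d_{j3}-\eta$ from $y$. Since $y$ is chosen,
\begin{equation}\label{eq:glow}
g\ge d_{j'j}+2d_{j3}-d_{i3}-7\eta.
\end{equation}
Together, these give
\[
d_{j'j}+2d_{j3}+d_{i3}-2d_{j'3}\le11\eta.
\]
If $j'=3$ or $j'=j$, the left side is at least $d_{i3}$. If $j'=i$, it is at least $d_{j3}$ by the triangle inequality. Both contradict \eqref{eq:remote}. Hence $\{i,j'\}=\{1,2\}$ and $j=i$. Using $d_{j'3}-d_{i3}\le d_{12}$, we obtain from \eqref{eq:gup} and \eqref{eq:glow} that
\begin{equation}\label{eq:gboth}
d_{12}+d_{i3}-7\eta\ \le\ g\ \le\ 2d_{12}+4\eta.
\end{equation}

To exclude this last case, consider the previous transfer of $x$, which brought it to site $i$. Its length was at least $d_{12}-\eta$. Let $j''$ be the site of $y$ at that time. By \eqref{eq:rule}, just after this transfer we had
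\[
D_x-D_y\le2(d_{j''i}+\eta)-(d_{12}-\eta).
\]
Until $x$ left site $i$, its counter grew by at most $\eta$, and that of $y$ grew by at least $d_{j''j'}-\eta$. Therefore
\[
g\le2d_{j''i}-d_{12}-d_{j''j'}+5\eta\le d_{j''i}+5\eta\le d_{i3}+5\eta.
\]
The second inequality is the triangle inequality, and the third holds because $d_{j''i}\in\{0,d_{12},d_{i3}\}$. The lower bound in \eqref{eq:gboth} now gives $d_{12}\le12\eta$. The two bounds in \eqref{eq:gboth} then give $d_{i3}\le d_{12}+11\eta\le23\eta<S/2$, contradicting \eqref{eq:remote}.
\end{proof}

\subsection{The Close Pair}

Call a request \emph{inner} if it belongs to $a_1$ or $a_2$. Call an online server \emph{inner} if it is active and at site $1$ or $2$.

\begin{lemma}\label{lem:pair}
Consider a run of consecutive requests within an epoch. At its first request, let $q$ be the position of $a_1$ and let $c=d(a_1,a_2)$. Suppose that
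\begin{enumerate}
\item the offline servers move at most $\epsilon c$ in the run after its first request,
\item there are at least two inner servers before each request of the run, and
\item before the run, every inner server $x$ satisfies $v_x(q)\le B$.
\end{enumerate}
Then all inner requests of the run have height at most $B+5c$. After the run, every inner server $x$ satisfies $v_x(q)\le B+8c$.
\end{lemma}
\begin{proof}
Let $\zeta=\epsilon c$. An inner server is \emph{old} if it has not yet served a request of the run. Otherwise it is \emph{attached} to the offline server to which its last request belongs. For $i\in\{1,2\}$, an \emph{entry} at $a_i$ is a move in which a request of $a_i$ is served by a server that is not attached to $a_i$. The counter of an attached server exceeds the height of its latest entry by at most $\zeta$.

An entry is \emph{early} if an old server exists just before it, and \emph{late} otherwise. Every inner request of the run is within distance $c+\zeta$ of $q$. By \eqref{eq:rule} and (c), an early entry thus has height at most $B+3c$.

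A late entry has length at least $c-4\zeta$. If the server was attached to the other one of $a_1,a_2$, it travels at least $c-\zeta$. Otherwise it comes from site $3$, since only active servers move during an epoch. In this case an entry at $a_i$ has length at least $d_{i3}-\eta$. By \eqref{eq:remote} we have $\eta\le2\epsilon d_{i3}$ and $c\le d_{12}+\eta\le(1+2\epsilon)d_{i3}$, so
\[
d_{i3}-\eta\ge\frac{1-2\epsilon}{1+2\epsilon}\,c\ge c-4\zeta.
\]

Let $T_0=B+4c$, and at any time let $T$ be the maximum of $T_0$ and the heights of all previous entries. Call an entry at $a_i$ \emph{crowded} if some server is already attached to $a_i$. A crowded entry has height at most $T-c+7\zeta$. For an early entry this follows from the choice of $T_0$. For a late entry, we apply \eqref{eq:rule} to a server that is already attached to $a_i$ and get the bound
\[
(T+\zeta)+2\zeta-(c-4\zeta)=T-c+7\zeta.
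\]

So only a late entry that is not crowded can increase $T$. Before such an entry, by (b), two servers are attached to the other one of $a_1,a_2$. Whichever of them entered later made a crowded entry, so its counter is at most $T-c+8\zeta$. Applying \eqref{eq:rule} to this server bounds the new height by
\[
(T-c+8\zeta)+2(c+\zeta)-(c-4\zeta)=T+14\zeta.
\]

Suppose that $T$ increases $k+1$ times. Since $14(k+1)\zeta\le c/2$, the first $k+1$ increases come from late entries with heights in $(T_0,T_0+c/2]$. Two of them are made by the same server. This is impossible, because a late entry has length greater than $c/2$. Hence $T$ increases at most $k$ times and never exceeds $T_0+c/2$.

Every inner request therefore has height at most $T_0+c/2+\zeta\le B+5c$. After the run, an old server still satisfies $v_x(q)\le B$, and an attached server satisfies $v_x(q)\le B+5c+2(c+\zeta)\le B+8c$.
\end{proof}

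\subsection{Combining the Bounds}

\begin{lemma}\label{lem:epoch}
Consider an epoch with at least three active servers, all of which have counters at most $R$ when it begins. Then all its requests have height at most $R+32S$.
\end{lemma}
\begin{proof}
Let $r_1$ be the first request of the epoch with height above $R+5S$, and let $r_2$ be the first with height above $R+9S$. If $r_2$ does not exist, we are done.

A server with at most one transfer in the epoch has a counter of at most $R+S+3\eta<R+2S$. By \eqref{eq:close}, every active server has therefore made two transfers in the epoch before $r_1$. By Lemma~\ref{lem:remote}, from $r_1$ to the end of the epoch no server transfers to site $3$ while another one is there.

All active servers have counters at most $R+5S$ just before $r_1$, and above $R+6S$ just before $r_2$, again by \eqref{eq:close}. So each of them makes a transfer in between. From just before $r_2$ onwards, site $3$ thus holds at most one server: of two servers there, the one that arrived later would contradict the previous paragraph. Consequently, there are at least two inner servers for the rest of the epoch.

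Cut the part of the epoch that starts with $r_2$ into pieces, now with scale $d(a_1,a_2)$. The offline servers move at most $\eta=\epsilon S$, and the last scale is at most $S+\eta$. By \eqref{eq:cut}, the scales sum to at most $2S+\eta$.

Lemma~\ref{lem:pair} applies to the first piece with $B=R+12S$, because the inner servers have counters at most $R+9S$ and are within distance $S+\eta$ of $a_1$. If it applies to a piece of scale $c$, then it applies to the next piece after we increase $B$ by $8c$ plus twice the displacement of $a_1$ between their first requests. Hence the counters of inner servers never exceed
\[
R+12S+8(2S+\eta)+2\eta\le R+29S.
\]
An inner server exists before each of the remaining requests, so by \eqref{eq:close} their heights are at most $R+32S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Let the \emph{record} be the maximum of $\Lambda$ and the heights seen so far in the phase. It bounds the counters of all active servers.

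If fewer than three servers are active before a request, then one of the three given servers has not moved yet. By \eqref{eq:rule}, the height of the request is at most $\Lambda+2(S+\eta)\le\Lambda+3S$. Together with \eqref{eq:close}, this shows that a request that activates a server raises the record by at most $3S$. Together with Lemma~\ref{lem:epoch}, it shows that an epoch raises the record by at most $32S$. There are at most $k$ activating requests and at most $k$ epochs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix one offline server for the whole sequence, and let $p_0$ be its initial position. Let $p_n$ be its position at the first request of phase $n$, and let $S_n$ be the scale of this phase. Fix also three online servers, and let $\Lambda_0$ bound their initial values $v_x(p_0)$.

Suppose that the three servers satisfy $v_x(p_n)\le\Lambda_n$ before phase $n$. By Proposition~\ref{prop:phase}, each of them either does not move in the phase, or ends it within distance $(1+\epsilon)S_n$ of $p_n$ with a counter of at most $\Lambda_n+35kS_n$. Since $k\ge3$, we can take
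\[
\Lambda_1=\Lambda_0+2d(p_0,p_1),\qquad \Lambda_{n+1}=\Lambda_n+36kS_n+2d(p_n,p_{n+1}).
\]
Let $S_0$ be the diameter of the initial offline configuration. The last phase has scale at most $S_0+\OPT_3(\sigma)$, so \eqref{eq:cut} gives $\sum_{n\ge1}S_n\le(40k+1)\OPT_3(\sigma)+S_0$. All heights are therefore at most
\[
\Lambda_0+36k\sum_{n\ge1}S_n+2\,\OPT_3(\sigma)\ \le\ 1500k^2\,\OPT_3(\sigma)+\Lambda_0+36kS_0.
\]
The online cost is at most $k$ times this value.
\end{proof}

\section{Spaces of Bounded Aspect Ratio}\label{sec:aspect}

The \emph{aspect ratio} of a metric space is its diameter divided by the infimum of its positive distances. The spaces in Theorem~\ref{thm:lower} have infinite aspect ratio. The next theorem shows that this is necessary to defeat Balance2, and determines the dependence up to a constant factor.

\begin{theorem}\label{thm:aspect}
Let $k\ge4$, and let $\Delta\ge2$ be an integer. Balance2 is $2k\Delta$-competitive on every space of aspect ratio at most $\Delta$. There is a space of $k+4$ points and aspect ratio $\Delta$ on which its competitive ratio is at least $k(\Delta-1)/5$.
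\end{theorem}
\begin{proof}
\emph{Upper bound.} Scale the space so that all positive distances lie in $[1,\Delta]$. As is usual for paging, split the sequence greedily into maximal blocks with at most $k$ distinct requested points. The offline algorithm pays at least $1$ for every block but the last.

Consider a request $r$ at an unoccupied point. The online servers that have moved in the current block stand on distinct points of the block other than $r$, so some server has not moved in it. By \eqref{eq:rule}, the largest counter thus grows by at most $2\Delta$ per block. The online cost is at most $2k\Delta(\OPT_k(\sigma)+1)$.

\medskip\noindent
\emph{Lower bound.} Let $m_P=k-2$ and $m_Q=2$. The space consists of a set $P$ of $m_P+2$ points and a set $Q$ of $m_Q+2$ points. Distances are $1$ within each set and $\Delta$ between the sets. The adversary keeps $m_P$ servers in $P$ and $m_Q$ servers in $Q$, on distinct points. Within either set, it can change to any other such placement at cost at most $2$.

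Say that Balance2 is \emph{ready at $P$ with level $\ell$} if its servers are on distinct points, $m_P+1$ of them are in $P$ with counters in $\{\ell,\ell+1\}$, and the other $m_Q-1$ are in $Q$ with counters at most $\ell$. We choose an initial configuration that is ready at $P$ with level $0$. All counters remain integers.

We describe a round of offline cost at most $10$ that takes the algorithm from being ready at $P$ with level $\ell$ to being ready at $Q$ with level at least $\ell+2\Delta-2$. We only use that $m_P,m_Q\ge2$, so the same round works in the opposite direction.

Let $\ell_1\le\ell_2$ be the two smallest counters in $P$, and let $\theta_i=\ell_i+2\Delta-2$. All requests of the round are in $Q$, and we again call a move from $P$ to $Q$ a pull. Comparing priorities shows two things. Just before the $i$th pull, for $i=1,2$, all counters in $Q$ are at least $\theta_i$. Until the second pull, a server moves within $Q$ only if its counter is at most $\theta_2$, so no counter in $Q$ exceeds $\theta_2+1$. In particular, each of the following steps is finite.

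In the first step, the adversary covers the $m_Q-1$ occupied points of $Q$ and one further point. It keeps requesting the one among them that has no online server, until the first pull occurs. The largest counter in $Q$ is then at least $\theta_1$.

Next, the adversary repeats the following step until the second pull occurs. Let $z$ be a server with the largest counter in $Q$. The adversary covers the points of the other $m_Q-1$ online servers in $Q$ and one unoccupied point. It keeps requesting the one among them that has no online server, until $z$ moves or a pull occurs. If $z$ moves, the largest counter in $Q$ has increased. Since $\theta_2+1\le\theta_1+2$, this happens at most twice, so there are at most three such steps.

The server that was pulled second has counter $\ell_2+\Delta\le\theta_2$. The other servers in $Q$ have counters in $\{\theta_2,\theta_2+1\}$, and those in $P$ have counters at least $\ell_2$. In the last step, the adversary covers the point of the newcomer and the only unoccupied point of $Q$, and alternates between them. As long as its counter is below $\theta_2$, the newcomer is the unique server of least priority. The round ends when its counter equals $\theta_2$.

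The algorithm is now ready at $Q$ with level $\theta_2\ge\ell+2\Delta-2$. There were at most five steps, each of offline cost at most $2$. After $n$ rounds, the offline cost is at most $10n$ plus a constant, while each of the $k$ counters is at least $(n-1)(2\Delta-2)$. The bound follows by letting $n$ tend to infinity.
\end{proof}

\section{Open Problems}

Our bound for three servers is probably far from the truth, and the exact competitive ratio of Balance2 for $k=3$ remains to be found. We also do not know which other functions $f$ give a competitive algorithm for three servers. By Theorem~\ref{thm:aspect}, the ratio of Balance2 is unbounded over spaces of $k+4$ points when $k\ge4$, and one may ask how few points suffice for this. Finally, our lower bound does not cover rules that use the distances between servers. It would be interesting to decide whether Teia's algorithm Handicap is competitive for $k\ge4$.

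\end{document}
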